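\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Zb}{\overline{\mathbb{Z}}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\Wh}{\mathbf{Wh}}
\newcommand{\wh}{\mathrm{Wh}}
\newcommand{\ku}{\mathbf{ku}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\THH}{\mathbf{THH}}
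\newcommand{\Orb}{\mathrm{Orb}}
\newcommand{\OrG}{\mathrm{Or}G}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\fib}{fib}

\begin{document}

\title{The theorems of Swan and Wall in higher algebraic $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 19D50; Secondary 19A31, 19B28, 19D55, 19L41, 20C05.}
\keywords{$K$-theory of group rings, Whitehead spectrum, assembly map, representation ring.}

\begin{abstract}
For a finite group $G$, theorems of Swan and Wall say that the torsion in $\widetilde{K_0}\Z G$ and in the Whitehead group of $G$ is invisible over a field of characteristic zero. We extend this to all degrees and to all groups satisfying the Farrell-Jones conjecture: the map of Whitehead spectra $\Wh(\Z;G)\to\Wh(\Qb;G)$ factors through a rational spectrum, and its image on homotopy groups is torsion-free. For finite $G$ we determine the torsion in the odd $K$-groups of the group ring over the algebraic integers $\Zb$, modulo the classes that vanish over $\Qb$. It is dual to a quotient of the representation ring by a term of Atiyah's topological filtration. The main ingredient is that Loday's assembly map over $\Zb$ splits after $p$-completion, for every group.
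\end{abstract}
\maketitle

\section{Introduction}

For a group $G$ and a ring $R$, the part of the algebraic $K$-theory of $RG$ that comes from the homology of $G$ is described by Loday's assembly map
$$\alpha\colon BG\otimes\K R\longrightarrow \K RG .$$
Its cofiber is the \emph{Whitehead spectrum} $\Wh(R;G)$, with homotopy groups $\wh_n(R;G)$. The group $\wh_0(\Z;G)=\widetilde{K_0}\Z G$ contains the finiteness obstructions of spaces with fundamental group $G$, and $\wh_1(\Z;G)$ contains the torsions of $h$-cobordisms. A first attempt to detect such elements is to extend scalars to a field and use representation theory. Two classical results describe what is lost in doing so.

\begin{theorem}[Swan \cite{Swa60}; Higman \cite{Hig40}, Wall \cite{Wal74}]\label{classical}
Let $G$ be finite.
\begin{enumerate}
\item The group $\widetilde{K_0}\Z G$ is finite and maps to zero in $\widetilde{K_0}\Q G$.
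\item Every torsion element of $K_1\Z G$ is the product of a unit $\pm g$, with $g\in G$, and an element that vanishes in $K_1\Q G$.
\end{enumerate}
\end{theorem}

One would like to extend this to infinite groups and to higher degrees. For infinite groups, the numerical content of (1) is the subject of Bass' trace conjecture; see \cite{OAI26} for a recent proof over $\C$. Traces with values in $\C$ vanish on torsion classes, however. L\"uck and Reich showed that $\widetilde{K_0}\Z G\to\widetilde{K_0}\Q G$ has torsion image if $G$ satisfies the Farrell-Jones conjecture, and asked whether the map is zero \cite[Proposition 3.11, Remark 3.13]{LR05}. Lehner \cite{Leh21} found a virtually cyclic group for which it is not. He traced the failure to finite groups, where $\Wh(\Z;G)\to\Wh(\Q;G)$ can contain a Bockstein map that homotopy groups do not see. In \cite[Section 10]{Leh21} he asks for a statement about higher $K$-groups, and notes that the obvious candidates fail over $\Q$. One of them is that all torsion is killed.

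We show that over the algebraic closure this candidate is true in every degree, and at the level of spectra. Write $\Zb\subset\Qb$ for the ring of all algebraic integers.

\begin{theorem}[See Section \ref{sec:infinite}]\label{main}
Let $G$ satisfy the Farrell-Jones conjecture, and let $R$ be a subring of $\Zb$, for example $R=\Z$.
\begin{enumerate}
\item The map $\Wh(R;G)\to\Wh(\Qb;G)$ factors through the rationalization of $\Wh(R;G)$. In particular, it kills every torsion element of $\wh_*(R;G)$, and it is zero with finite coefficients.
\item For every $n$, the image of $\wh_n(R;G)\to\wh_n(\Qb;G)$ is torsion-free.
\end{enumerate}
\end{theorem}

Thus a class vanishes over $\Qb$ as soon as it does so rationally. In degree zero this applies to every class of $\widetilde{K_0}\Z G$, by the result of L\"uck and Reich. Our main concern is with the higher degrees, where we know of no earlier analogue of Theorem \ref{classical}, even for finite groups.

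For finite $G$ the theorem can be made explicit. Let $R(G)$ be the ring of virtual representations over $\Qb$, or equivalently over $\C$. For $n\geq1$, the torsion subgroup of $K_{2n-1}\Qb$ is a copy of $\Q/\Z$, denoted $\Q/\Z(n)$. A representation $V$ induces a map $V_*\colon K_*\Zb G\to K_*\Qb$. So a torsion element $x\in K_{2n-1}\Zb G$ has an invariant
$$e(x)\colon R(G)\to\Q/\Z(n),\qquad V\mapsto V_*x,$$
which is zero exactly when $x$ vanishes in $K_{2n-1}\Qb G$. For $n=1$ it is the determinant. The possible values of $e$ are governed by the \emph{topological filtration}
$$F^{n+1}R(G)=\ker\bigl(R(G)\to KU^0(BG^{(2n)})\bigr),$$
where a representation is sent to its flat bundle over the $2n$-skeleton of $BG$.

\begin{theorem}[See Section \ref{sec:torsion}]\label{torsion}
Let $G$ be finite and $n\geq1$. A homomorphism $R(G)\to\Q/\Z(n)$ equals $e(x)$ for some torsion element $x\in K_{2n-1}\Zb G$ if and only if it vanishes on $F^{n+1}R(G)$. In particular,
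$$F^{n+1}R(G)=\{V\in R(G)\mid V_*x=0\text{ for all torsion elements }x\in K_{2n-1}\Zb G\}.$$
\end{theorem}

Atiyah introduced this filtration in \cite{Ati61} and left open the problem of describing it algebraically. His conjecture that it is the $\gamma$-filtration is false in general, see \cite{LY92}. Theorem \ref{torsion} describes it in terms of the group ring alone, although not by a finite computation with characters. It follows that a ring isomorphism $\Z G\cong\Z H$ identifies the topological filtrations of $R(G)$ and $R(H)$.

Over $\Z$ we obtain the following. Here $\pi^s_*(BG)$ denotes reduced stable homotopy, which maps to $K_*\Z G$ by assembly, and $w_n$ is the number of Galois invariant elements of $\Q/\Z(n)$.

\begin{corollary}\label{integral}
Let $G$ be finite and $n\geq1$.
\begin{enumerate}
\item The image in $K_{2n-1}\Qb G$ of the torsion subgroup of $K_{2n-1}\Z G$ has order dividing $w_n\prod_{i=1}^n|H^{2i}(G;\Z)|$.
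\item Let $x\in K_{2n-1}\Z G$ be a torsion element. If $n\geq3$, assume that its order is prime to $n!$. Then $x$ is the sum of an element in the image of $K_{2n-1}\Z\oplus\pi^s_{2n-1}(BG)$ and an element that vanishes in $K_{2n-1}\Qb G$.
\end{enumerate}
\end{corollary}

Since $K_1\Z\oplus\pi_1^s(BG)=\{\pm1\}\times G^{\mathrm{ab}}$, the case $n=1$ of (2) is Wall's theorem. The case $n=2$ is its analogue for $K_3$, at all primes. For $n\geq3$ we do not know whether the assumption on the order is needed.

All of this rests on a result that needs no hypothesis on the group. Let $\ku$ denote connective complex $K$-theory.

\begin{theorem}[See Section \ref{sec:split}]\label{split}
For every group $G$ and every prime $p$, the assembly map $BG\otimes\K\Zb\to\K\Zb G$ has a retraction after $p$-completion. The retraction is natural for injective homomorphisms. If $G$ is finite, no completion is needed, and
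$$K_n\Zb G\cong K_n\Zb\oplus\widetilde{ku}_n(BG)\oplus\wh_n(\Zb;G).$$
\end{theorem}

For groups with torsion, Loday's map is not injective over general rings; Ullmann and Wu \cite{UW16} give examples over finite fields. Mahanta \cite{Mah11} proved injectivity with finite coefficients over $\Qb$ and $\C$ for torsion-free groups whose Baum-Connes assembly map is split injective.

The use of traces to split assembly maps is due to B\"okstedt, Hsiang and Madsen \cite{BHM93}. It was developed further by L\"uck, Reich, Rognes and Varisco \cite{LRRV17}, from whom we take the projection onto components of the free loop space. Their results for $K$-theory are rational and need finiteness conditions on $G$. Hesselholt and Nikolaus \cite{HN20} computed the cofiber of the assembly map in topological cyclic homology for the group of order $p$ over a perfectoid ring. The new step in our proof is a continuous retraction from the negative topological cyclic homology of $\mathcal O_{\C_p}$ onto $p$-complete $\ku$. A $K(1)$-local argument, based on \cite{BCM20} and \cite{CMNN24}, then gives Theorem \ref{main} for $p$-groups at the prime $p$. Induction and rigidity extend it to all finite groups. The passage to infinite groups follows the framework of \cite{Leh21}.

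\section{Preliminaries}\label{sec:prelim}

This section and Section \ref{sec:assembly} collect the tools. Theorem \ref{split} is proved in Section \ref{sec:split}, and Theorem \ref{main} in Sections \ref{sec:finite} and \ref{sec:infinite}. Section \ref{sec:torsion} treats the torsion for finite groups, and Section \ref{sec:top} gives an application to group $C^*$-algebras. A lemma on towers of module spectra is deferred to Appendix \ref{app}.

We work with $\infty$-categories, and $\K$ denotes non-connective $K$-theory. For a space $X$ and a spectrum $\bE$ we write $X\otimes\bE=\Sigma^\infty_+X\otimes\bE$. The rationalization, $p$-localization and $p$-completion of $\bE$ are $\bE_\Q$, $\bE_{(p)}$ and $\bE^\wedge_p$. These operations are applied to functors objectwise. A natural transformation is called \emph{null} if it is zero in the functor $\infty$-category. This is stronger than being null on each object, and it is the notion that survives taking colimits.

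\begin{lemma}\label{fracture}
Let $f\colon\bA\to\bB$ be a natural transformation of functors with values in spectra. If $\bA\to\bB\to\bB^\wedge_p$ is null for every prime $p$, then $f$ factors through $\bA\to\bA_\Q$.
\end{lemma}

\begin{proof}
Let $\bM$ be the fiber of $\mathbb S\to\mathbb S_\Q$. Then $\mathbf{map}(\bM,\bB)\simeq\prod_p\bB^\wedge_p$. The composite $\bM\otimes\bA\to\bA\to\bB$ is adjoint to $\bA\to\prod_p\bB^\wedge_p$, so it is null. The cofiber of $\bM\otimes\bA\to\bA$ is $\bA_\Q$.
\end{proof}

We fix embeddings $\Qb\subset\C$ and $\Qb\subset\Qb_\ell$ for every prime $\ell$. Let $\Zb_\ell$ be the integral closure of $\Z_\ell$ in $\Qb_\ell$.

\begin{theorem}[Suslin \cite{Sus83, Sus84}, Gabber \cite{Gab92}]\label{rigidity}
Let $p$ be a prime.
\begin{enumerate}
\item An extension of algebraically closed fields induces a $p$-adic equivalence on $K$-theory. The map of ring spectra $\K\C\to\ku$ is a $p$-adic equivalence.
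\item Let $S$ be a commutative henselian local ring in which $p$ is invertible. The map from $S$ to its residue field induces a $p$-adic equivalence on connective $K$-theory.
\end{enumerate}
\end{theorem}

The next lemma is well known. For the local case of (1), compare Nizio{\l} \cite{Niz98}.

\begin{lemma}\label{basic}
Let $p$ and $\ell$ be primes, possibly equal.
\begin{enumerate}
\item The maps $\K\Zb\to\K\Qb$ and $\K\Zb_\ell\to\K\Qb_\ell$ are $p$-adic equivalences. Hence so are $\K\Zb\to\K\Zb_\ell$ and $\K\Zb\to\ku$.
\item For a finite group $H$, the spectrum $\K\Zb_\ell H$ is connective.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) In both cases, Quillen's localization sequence writes the fiber as the colimit of the spectra $\bigoplus_{\mathfrak p}\K(D/\mathfrak p)$. Here $D$ runs through the rings of integers in the finite extensions of $\Q$ or $\Q_\ell$. By additivity, the component of a transition map from $\mathfrak p$ to a prime $\mathfrak P$ above it is extension of scalars multiplied by the ramification index. For finitely many given $\mathfrak p$, all these indices can be made divisible by $p$ by adjoining $p$-th roots of uniformizers. So in the colimit every homotopy class is divisible by $p$, and every class killed by $p$ is zero. The last sentence follows from Theorem \ref{rigidity}(1).

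(2) The ring $\Zb_\ell H$ is a filtered union of $\Z_\ell$-orders $\Lambda$ in semisimple $\Q_\ell$-algebras. Choose a maximal order $\Gamma\supset\Lambda$ and an ideal $I=\ell^k\Gamma$ contained in $\Lambda$. The regular ring $\Gamma$ and the finite rings $\Lambda/I$ and $\Gamma/I$ have no negative $K$-theory. The map $K_0\Gamma\to K_0(\Gamma/I)$ is onto because idempotents lift. The Mayer-Vietoris sequence now gives $K_j\Lambda=0$ for $j<0$.
\end{proof}

We also need two results on $K(1)$-localization at the prime $p$.

\begin{theorem}\label{chromatic}
\begin{enumerate}
\item \textup{(Bhatt, Clausen, Mathew \cite[Theorem 1.1]{BCM20})} For every associative ring $S$, the map $\K S\to\K S[1/p]$ is a $K(1)$-equivalence.
\item \textup{(Clausen, Mathew, Naumann, Noel \cite{CMNN24}; see \cite[Theorem 1.1]{BCSY23})} If $p$ is invertible in $S$ and $P$ is a finite $p$-group, then $BP\otimes\K S\to\K SP$ is a $K(1)$-equivalence.
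\end{enumerate}
\end{theorem}

\section{Functors on groupoids and assembly}\label{sec:assembly}

Following Davis and L\"uck \cite{DL98}, let $\K R(X)$ be the $K$-theory of the $R$-linear category $R[X]$ spanned by a groupoid $X$. This is a functor on the $(2,1)$-category of groupoids, with $\K R(BG)=\K RG$. The assembly map $\alpha\colon X\otimes\K R\to\K R(X)$ is natural in $X$ and $R$. We denote its cofiber by $\Wh(R;X)$, and the resulting functor of $X$ by $\Wh(R)$.

Let $\Orb$ be the $(2,1)$-category of connected groupoids, \emph{faithful} functors and natural isomorphisms. For a functor $\bA$ on $\Orb$ we abbreviate $\bA(BG)$ to $\bA(G)$. Since $\Map_{\Orb}(\mathrm{pt},X)\simeq X$, the Yoneda lemma gives
\begin{equation}\label{yoneda}
\Nat(-\otimes\bE,\bA)\simeq\Map(\bE,\bA(\mathrm{pt}))
\end{equation}
for every spectrum $\bE$.

By a \emph{class} $\cF$ we mean a non-empty class of groups closed under isomorphisms and subgroups. It determines a full subcategory $\Orb_\cF$. By covering theory, the slice $\Orb_{/BG}$ is the orbit category $\OrG$. So the left Kan extension $\bA_\cF$ of a functor $\bA$ from $\Orb_\cF$ to $\Orb$ is given by
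$$\bA_\cF(G)=\colim_{G/H\in\OrG,\ H\in\cF}\bA(H)=E\cF\otimes_{\OrG}\bA ,$$
where $E\cF$ is the classifying $G$-space for the subgroups in $\cF$. If $\bA$ is defined on a larger class, there is an assembly map $\bA_\cF\to\bA$. For the functor $X\mapsto X\otimes\bE$ it is always an equivalence, because $(E\cF)_{hG}\simeq BG$.

\begin{remark}\label{kan}
If $f\colon\bA\to\bB$ is null on $\Orb_\cF$, then $\bA_\cF\to\bA\to\bB$ is null, since it factors through $f_\cF\colon\bA_\cF\to\bB_\cF$.
\end{remark}

Let $\Fin$ and $\mathrm{VCyc}$ be the classes of finite and of virtually cyclic groups. A group $G$ \emph{satisfies the Farrell-Jones conjecture} if $\K R_{\mathrm{VCyc}}(G)\to\K RG$ is an equivalence for all rings $R$. We use this hypothesis only through the following result.

\begin{theorem}[{\cite{Bar03}, \cite[Proposition 2.14]{LR05}; see \cite[Theorem 4.18, Lemmas 4.19 and 5.4]{Leh21}}]\label{bartels}
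Let $G$ satisfy the Farrell-Jones conjecture. The maps
$$\K R_\Fin(G)\to\K RG\qquad\text{and}\qquad\Wh(R)_\Fin(G)\to\Wh(R;G)$$
have retractions that are natural in $R$. They are equivalences if $R$ is a field of characteristic zero.
\end{theorem}

A finite group is \emph{$p$-elementary} if it is the product of a $p$-group and a cyclic group of order prime to $p$. The following is a standard consequence of the induction theorems of Brauer, Swan \cite{Swa60} and Dress \cite{Dre73}; compare \cite{BL07}.

\begin{lemma}\label{induction}
Let $\cE$ be the class of $p$-elementary groups, and let $H$ be finite. Then $\Wh(\Zb)_\cE(H)\to\Wh(\Zb;H)$ is a $p$-local equivalence.
\end{lemma}

\begin{proof}
It suffices to prove this for $\K\Zb$ in place of $\Wh(\Zb)$. Let $D=\Z[\zeta_{|H|}]$. For $L\leq H$, let $S(L)$ be the Grothendieck ring of $DL$-lattices, which is additively $G_0(DL)$. The map $S(L)\to R(L)$ is onto. Its kernel is generated by classes $[M]$ of modules over the rings $(D/\mathfrak p)L$. A product $x\cdot[M]$ depends only on the reduction of $x$ modulo $\mathfrak p$, hence only on the character of $x$. So the kernel has square zero.

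The elements induced from $p$-elementary subgroups span an ideal of $S(H)_{(p)}$. By Brauer's theorem \cite[Chapter 10]{Ser77} this ideal maps onto $R(H)_{(p)}$. It therefore contains a unit, and is all of $S(H)_{(p)}$.

Let $T$ be the disjoint union of the $H/L$ with $L\in\cE$. The Mackey functor $Y\mapsto\pi_n\K\Zb(Y_{hH})_{(p)}$ on finite $H$-sets is a module over the Green functor $S(-)_{(p)}$. By \cite[\S1]{Dre73}, its values on the simplicial $H$-set $T^{\bullet+1}$ form a resolution of its value on the point. Since $|T^{\bullet+1}|$ is a model for $E\cE$, the skeletal spectral sequence proves the claim.
\end{proof}

\section{Splitting the assembly map}\label{sec:split}

Fix a prime $p$. By Lemma \ref{basic} we may identify $(\K\Zb_p)^\wedge_p$ with $\ku^\wedge_p$. Its homotopy ring is $\Z_p[\beta]$, with $\beta$ in degree $2$. We will prove the following.

\begin{theorem}\label{retraction}
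There is a natural transformation of functors on $\Orb$,
$$r\colon\K\Zb_p(X)\longrightarrow(X\otimes\K\Zb_p)^\wedge_p,$$
such that $r\circ\alpha$ is naturally homotopic to the completion map.
\end{theorem}

\subsection{The coefficients}

Let $\bT=\THH(\Zb_p)^\wedge_p\simeq\THH(\mathcal O_{\C_p})^\wedge_p$, with its circle action. The cyclotomic trace gives a map of commutative ring spectra $\ku^\wedge_p\to\bT^{hS^1}$. Let $A=W(\mathcal O_{\C_p}^\flat)$ be Fontaine's ring. It is a domain of characteristic zero, and $A/p$ is a valuation ring of rank one. Let $\xi$ generate the kernel of $A\to\mathcal O_{\C_p}$.

\begin{theorem}[{\cite[Section 6]{BMS19}, \cite{Hes06}; see \cite[Section 1.3]{HN20}}]\label{coefficients}
The homotopy groups of $\bT$ lie in even, non-negative degrees, and
$$\pi_*\bT^{hS^1}=A[u,v]/(uv-\xi),\qquad |u|=2,\quad|v|=-2 .$$
The trace sends $\beta$ to $bu$, where $b$ is a unit multiple of $[\epsilon^{1/p}]-1$ and $\epsilon=(1,\zeta_p,\zeta_{p^2},\dots)\in\mathcal O_{\C_p}^\flat$.
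\end{theorem}

All we need to know about $b$ is that its image in $A/p$ is neither zero nor a unit.

\begin{lemma}\label{lambda}
There is a map of graded $\Z_p[\beta]$-modules $\lambda\colon\pi_*\bT^{hS^1}\to\Z_p[\beta]$ with $\lambda(1)=1$ and the following property. For every $n$ there is an $m$ such that $\lambda$ sends the ideal $(v^m)$ into $(p^n,\beta^n)$.
\end{lemma}

\begin{proof}
If $N\subset M$ are $\Z_p$-modules and $M/N$ is torsion-free, then every linear map $N\to\Z_p$ extends to $M$. Indeed, $\Z_p=\Hom(\Q_p/\Z_p,\Q_p/\Z_p)$, so
$$\Ext^1_{\Z_p}(M/N,\Z_p)=\Hom\bigl(\Tor_1^{\Z_p}(M/N,\Q_p/\Z_p),\Q_p/\Z_p\bigr)=0 .$$

Since $b$ is non-zero in the domain $A/p$, the module $A/b$ is torsion-free. Since $b$ is not a unit in $A/p$, the map $\Z_p\to A/b$ is injective modulo $p$. It is therefore injective with torsion-free cokernel. So there is a linear map $\lambda_0\colon A\to\Z_p$ with $\lambda_0(1)=1$ and $\lambda_0(bA)=0$. Extending repeatedly from $bA$ to $A$, we find linear maps $\lambda_j\colon A\to\Z_p$ with
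$$\lambda_{j+1}(ba)=\lambda_j(a)\qquad\text{for all }j\geq0,\ a\in A.$$
They satisfy $\lambda_j(b^{j+1}A)=0$.

Put $\lambda(au^j)=\lambda_j(a)\beta^j$ for $j\geq0$, and let $\lambda$ be zero in negative degrees. The displayed relation says that $\lambda$ commutes with $\beta$ on non-negative degrees. On degree $-2$ it does so because $\lambda(\beta\cdot av)=\lambda_0(ab\xi)=0$. In lower degrees there is nothing to check.

As $A/p$ has rank one, the non-unit $\xi$ is nilpotent in $A/(p,b)$. Given $n$, we can thus choose $m$ with $\xi^m\in(p^n,b^n)$. In degree $2j\geq0$ the ideal $(v^m)$ equals $\xi^mAu^j$. For $j<n$ we have $\lambda_j(b^nA)=0$, and so $\lambda_j(\xi^mA)\subset p^n\Z_p$. For $j\geq n$ the image lies in $(\beta^n)$.
\end{proof}

Regard $\bT$ as a functor on $BS^1=\C P^\infty$, and let $\bT_m$ be its limit over $\C P^{m-1}$. These spectra form a tower of $\bT^{hS^1}$-algebras with limit $\bT^{hS^1}$. The homotopy fixed point spectral sequence has $E^2$-page $(\pi_*\bT)[t]$ with $|t|=-2$, and the one for $\bT_m$ has $E^2$-page $(\pi_*\bT)[t]/t^m$. Both collapse for parity reasons. The class $v$ generates $\pi_{-2}\bT^{hS^1}$, which surjects onto $t\cdot\pi_0\bT$. So $v$ is detected by a unit multiple of $t$, and
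$$\pi_*\bT_m=(\pi_*\bT^{hS^1})/(v^m).$$

Let $\bP_n=\tau_{\leq2n-2}(\ku^\wedge_p/p^n)$, so that $\pi_*\bP_n=\Z_p[\beta]/(p^n,\beta^n)$. The map $\lambda$ defines an element of $\lim_n\colim_m\Hom_{\Z_p[\beta]}(\pi_*\bT_m,\pi_*\bP_n)$. By Lemma \ref{towers}, this element is induced by a map of towers of $\ku^\wedge_p$-modules
\begin{equation}\label{towermap}
(\bT_{m_n})_{n\geq1}\longrightarrow(\bP_n)_{n\geq1},\qquad m_1<m_2<\cdots .
\end{equation}
Each map in \eqref{towermap} sends $1$ to $1$.

\subsection{The retraction}

\begin{proof}[Proof of Theorem \ref{retraction}]
For a groupoid $X$, the cyclic bar construction gives a natural $S^1$-equivariant equivalence $\THH(R[X])\simeq LX\otimes\THH(R)$, where $LX$ is the free loop space; see \cite[Theorem 7.1]{HM97} and \cite{LRRV17}. The constant loops form a union of components $X\subset LX$, on which $S^1$ acts trivially. A faithful functor preserves both the constant loops and their complement. So the equivariant projection $LX_+\to X_+$ is natural on $\Orb$. Together with the trace, it gives a natural map
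$$\K\Zb_p(X)\longrightarrow(LX\otimes\bT)^{hS^1}\longrightarrow(X\otimes\bT)^{hS^1}.$$

The functor $X\otimes-$ commutes with limits over the finite complexes $\C P^{m-1}$. Hence \eqref{towermap} gives a natural map
$$(X\otimes\bT)^{hS^1}\simeq\lim_n\,X\otimes\bT_{m_n}\longrightarrow\lim_n\,X\otimes\bP_n\simeq(X\otimes\K\Zb_p)^\wedge_p .$$
The last equivalence holds because the fiber of $X\otimes\ku^\wedge_p/p^n\to X\otimes\bP_n$ is $2n$-connective. Let $r$ be the composite of the two displayed maps.

For $X=\mathrm{pt}$, the map $r$ is the completion map followed by
$$\ku^\wedge_p\longrightarrow\bT^{hS^1}\longrightarrow\lim_n\bP_n\simeq\ku^\wedge_p .$$
This composite is $\ku^\wedge_p$-linear and sends $1$ to $1$, so it is homotopic to the identity. By \eqref{yoneda}, the natural transformation $r\circ\alpha$ is homotopic to the completion map.
\end{proof}

\begin{proof}[Proof of Theorem \ref{split}]
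By Lemma \ref{basic}(1), the map $X\otimes\K\Zb\to X\otimes\K\Zb_p$ is a $p$-adic equivalence. The required retraction is thus the $p$-completion of $\K\Zb(X)\to\K\Zb_p(X)\xrightarrow{r}(X\otimes\K\Zb_p)^\wedge_p$.

Now let $G$ be finite. The cofiber of $\K\Zb\to\ku$ is rational and $BG$ is rationally acyclic, so
$$BG\otimes\K\Zb\simeq\K\Zb\oplus(\Sigma^\infty BG\otimes\ku).$$
The second summand has finite homotopy groups, and is therefore the product of its $p$-completions. We map $\K\Zb G$ to the first summand by the augmentation, and to the second by the retractions for all $p$. This is a retraction of $\alpha$.
\end{proof}

\section{The Whitehead spectrum of finite groups}\label{sec:finite}

The goal of this section is Theorem \ref{main}(1) for finite groups, in a natural form.

\begin{theorem}\label{finite}
The natural transformation $\Wh(\Zb)\to\Wh(\Qb)$ of functors on $\Orb_\Fin$ factors through $\Wh(\Zb)_\Q$.
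\end{theorem}

Fix a prime $p$, and put
$$\bW=\Wh(\Qb)^\wedge_p,\qquad\bB_\ell=\Wh(\Zb_\ell)^\wedge_p\quad\text{for every prime }\ell .$$
We regard these as functors on connected groupoids with finite fundamental group and \emph{all} functors between them. By Lemma \ref{fracture}, we must show that
$$f\colon\Wh(\Zb)_{(p)}\longrightarrow\bW$$
is null on $\Orb_\Fin$. The Wedderburn decomposition and Theorem \ref{rigidity}(1) show that $\bW\to\Wh(\Qb_\ell)^\wedge_p$ is an equivalence. So for each prime $\ell$, the map $f$ factors as
\begin{equation}\label{throughB}
\Wh(\Zb)_{(p)}\longrightarrow\bB_\ell\longrightarrow\bW .
\end{equation}
We will decompose the source of $f$, and use a different $\ell$ on each summand.

\subsection{Groups of $p$-power order}

\begin{proposition}\label{pgroups}
The map $\bB_p\to\bW$ is null on the full subcategory of $\Orb$ given by the finite $p$-groups.
\end{proposition}

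\begin{proof}
We restrict all functors to this subcategory. Put $\bE(X)=\K\Qb_p(X)^\wedge_p$. By Theorem \ref{retraction}, the cofiber sequence
$$(X\otimes\K\Zb_p)^\wedge_p\longrightarrow\K\Zb_p(X)^\wedge_p\longrightarrow\bB_p(X)$$
splits naturally. Let $s$ be a natural section of its second map. Then $\bB_p\to\bW$ is homotopic to the composite
$$\bB_p\xrightarrow{\ s\ }\K\Zb_p(-)^\wedge_p\longrightarrow\bE\longrightarrow\Wh(\Qb_p)^\wedge_p\simeq\bW .$$
We claim that every natural transformation $\bB_p\to\bE$ is null.

Each value of $\bE$ is a finite product of copies of $\ku^\wedge_p$, so $\bE\simeq\tau_{\geq0}L_{K(1)}\bE$. The values of $\bB_p$ are connective by Lemma \ref{basic}(2). They are also $K(1)$-acyclic: by Theorem \ref{chromatic}(1) the spectrum $\Wh(\Zb_p;P)$ is $K(1)$-equivalent to $\Wh(\Qb_p;P)$, which is $K(1)$-acyclic by Theorem \ref{chromatic}(2). Therefore
$$\Nat(\bB_p,\bE)\simeq\Nat(\bB_p,L_{K(1)}\bE)\simeq\Nat(L_{K(1)}\bB_p,L_{K(1)}\bE)\simeq\mathrm{pt}.\qedhere$$
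\end{proof}

\subsection{Elementary groups}

\begin{lemma}\label{otherprimes}
Let $\ell\neq p$, let $C$ be a finite cyclic $\ell$-group, and let $L$ be a finite group of order prime to $\ell$. The projection induces an equivalence $\bB_\ell(C\times L)\to\bB_\ell(L)$.
\end{lemma}

\begin{proof}
The ring $\Zb_\ell L$ is a product of matrix rings over $\Zb_\ell$. So $\Zb_\ell[C\times L]\to\Zb_\ell L$ is, up to Morita equivalence, a product of copies of the augmentation $\Zb_\ell C\to\Zb_\ell$. This is a map of commutative henselian local rings that induces an isomorphism on residue fields. It is a $p$-adic equivalence on $K$-theory by Theorem \ref{rigidity}(2) and Lemma \ref{basic}(2). The sources of the two assembly maps are $p$-adically equivalent as well, since $BC$ is $\Z_{(p)}$-acyclic.
\end{proof}

Enumerate the primes other than $p$ as $\ell_1,\ell_2,\dots$. Let $\cE_k\subset\cE$ be the class of $p$-elementary groups whose order involves only the primes $p,\ell_1,\dots,\ell_k$. Thus $\cE_0$ consists of the finite $p$-groups. Every $H\in\cE$ is uniquely a product $H_k\times H_k'$, where $H_k\in\cE_k$ and $|H_k'|$ is prime to $p\ell_1\cdots\ell_k$. For $X\in\Orb_\cE$, let $X_k$ be the groupoid obtained by dividing out the subgroup $H'_k$ of each automorphism group $H$. This is functorial in $X$, and there are natural maps $X\to X_k\to X_{k-1}$. These maps are usually not faithful.

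\begin{lemma}\label{decomposition}
Let $\bA$ be a functor from connected groupoids with finite fundamental group, and all functors between them, to $p$-local spectra. On $\Orb_\cE$ there are functors $\bN_k\bA$ and maps $\bN_k\bA\to\bA$ for $k\geq1$, natural in $\bA$, such that
\begin{enumerate}
\item $\bN_k\bA(X)\simeq\fib\bigl(\bA(X_k)\to\bA(X_{k-1})\bigr)$;
\item the map $\bA_{\cE_0}\oplus\bigoplus_{k\geq1}\bN_k\bA\to\bA$ is an equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that, for $k\geq0$, the composite
\begin{equation}\label{hall}
\bA_{\cE_k}(X)\longrightarrow\bA(X)\longrightarrow\bA(X_k)
\end{equation}
is an equivalence. Let $X=BH$. The subgroups of $H$ in $\cE_k$ are the subgroups of $H_k$. In the category of orbits with such isotropy, the full subcategory on $H/H_k$ is cofinal, because its inclusion has the left adjoint $Y\mapsto H_k\backslash Y$. Hence
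$$\bA_{\cE_k}(H)\simeq\bA(H_k)_{hH_k'} .$$
The group $H'_k$ centralizes $H_k$, so it acts trivially on $\pi_*\bA(H_k)$. Its order is prime to $p$. It follows that $\bA(H_k)\to\bA_{\cE_k}(H)$ is an equivalence. Since $BH_k\to X\to X_k$ is an equivalence, so is \eqref{hall}.

Now define
$$\bN_k\bA(X)=\fib\bigl(\bA_{\cE_k}(X)\to\bA(X)\to\bA(X_{k-1})\bigr),$$
and map it to $\bA(X)$ through $\bA_{\cE_k}(X)$. Statement (1) follows from \eqref{hall}. Applying \eqref{hall} with $k-1$ in place of $k$ shows that $\bA_{\cE_{k-1}}\oplus\bN_k\bA\to\bA_{\cE_k}$ is an equivalence. For fixed $X$ and large $k$ we have $\bA_{\cE_k}(X)\simeq\bA(X)$ and $\bN_k\bA(X)\simeq0$. This proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
Put $\bA=\Wh(\Zb)_{(p)}$. By Lemma \ref{induction} and Remark \ref{kan}, it suffices to show that $f\colon\bA\to\bW$ is null on $\Orb_\cE$. We check this on each summand of Lemma \ref{decomposition}(2).

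By \eqref{throughB} with $\ell=p$ and Proposition \ref{pgroups}, the map $f$ is null on $\Orb_{\cE_0}$. So its restriction to $\bA_{\cE_0}$ is null, by Remark \ref{kan}.

For $k\geq1$ we use \eqref{throughB} with $\ell=\ell_k$. By naturality, the map $\bN_k\bA\to\bA\to\bB_{\ell}$ factors through $\bN_k\bB_\ell$. That functor is zero by Lemmas \ref{decomposition}(1) and \ref{otherprimes}.

Thus $f$ is null for every $p$, and Lemma \ref{fracture} applies.
\end{proof}

\section{The Whitehead spectrum of infinite groups}\label{sec:infinite}

For part (2) of Theorem \ref{main} we need the rational structure of $\K R_\Fin(G)$. If $H\leq G$ is finite with centralizer $Z_GH$, then the component of the inclusion in $\Map_\Orb(BH,BG)$ is $BZ_GH$. So for every functor $\bA$ on $\Orb_\Fin$ there are products
\begin{equation}\label{products}
\pi_i(\Sigma^\infty_+BZ_GH)\otimes\pi_j\bA(H)\longrightarrow\pi_{i+j}\bA_\Fin(G),\qquad z\otimes y\mapsto z\cdot y,
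\end{equation}
and they are natural in $\bA$. After identifying rational stable homotopy with rational homology, they define L\"uck's equivariant Chern character.

\begin{theorem}[{L\"uck \cite[Theorems 0.3 and 0.4]{Luc02}}]\label{chern}
For every group $G$ and ring $R$, the products \eqref{products} induce an isomorphism
$$\bigoplus_{(C)}\ \bigoplus_{i+j=n}H_i(Z_GC;\Q)\otimes_{\Q[N_GC/Z_GC]}\theta_C(K_jRC\otimes\Q)\ \cong\ \pi_n\K R_\Fin(G)\otimes\Q .$$
Here $(C)$ runs through the conjugacy classes of finite cyclic subgroups, and $\theta_C$ is the idempotent of the rational Burnside ring of $C$ that belongs to the subgroup $C$ itself.
\end{theorem}

On the summand $C=1$ this map is the rationalization of $\alpha$. So the summands with $C\neq1$ compute $\pi_n\Wh(R)_\Fin(G)\otimes\Q$.

\begin{proof}[Proof of Theorem \ref{main}]
The map for $R$ factors through the map for $\Zb$, so we may assume $R=\Zb$. By Theorem \ref{bartels}, the map in question is a composite
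$$\Wh(\Zb;G)\longrightarrow\Wh(\Zb)_\Fin(G)\xrightarrow{\ h\ }\Wh(\Qb)_\Fin(G)\simeq\Wh(\Qb;G).$$
It is therefore enough to prove both statements for $h$. Theorem \ref{finite} provides a natural transformation $g\colon\Wh(\Zb)_\Q\to\Wh(\Qb)$ on $\Orb_\Fin$. Rationalization commutes with colimits, so $h$ is the rationalization map followed by $g_\Fin$. This proves (1).

For (2), let $C$ be a finite group and $j\geq0$. If $F$ is a number field with ring of integers $D$, then $K_jDC\to K_jFC$ has finite kernel. For $j=0$ this is due to Swan \cite{Swa60}, and for $j\geq1$ see Kuku \cite{Kuk86}. Passing to the colimit over $F$, we find that
\begin{equation}\label{ratinj}
K_j\Zb C\otimes\Q\longrightarrow K_j\Qb C\otimes\Q\quad\text{is injective for }j\geq0 .
\end{equation}

Suppose that $x\in\pi_n\Wh(\Zb)_\Fin(G)$ and that $h(x)$ has finite order. The decomposition of Theorem \ref{chern} is natural in $R$, and the rings $\Q[N_GC/Z_GC]$ are semisimple. By \eqref{ratinj}, the components of $x\otimes1$ with $j\geq0$ vanish. Hence
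$$x\otimes1=\sum_az_a\cdot y_a$$
is a finite sum of products \eqref{products}, where $z_a\in\pi_*(\Sigma^\infty_+BZ_GC_a)$ and $y_a\in\pi_{j_a}\Wh(\Zb;C_a)_\Q$ with $j_a<0$. Here the denominators have been moved into the $y_a$. The spectra $\Wh(\Qb;C_a)$ are connective, so $g(y_a)=0$. Naturality of the products gives
$$h(x)=g_\Fin(x\otimes1)=\sum_az_a\cdot g(y_a)=0.\qedhere$$
\end{proof}

\begin{remark}
The field $\Qb$ cannot be replaced by $\Q$: for the group of \cite[Section 9]{Leh21}, the image of $\widetilde{K_0}\Z G$ in $\widetilde{K_0}\Q G$ is $\Z/2$. Nor can integrality of $R$ be dropped. The idempotents of $\Z[1/2]C_2$ generate $\widetilde{K_0}\Qb C_2\cong\Z$, which receives no non-zero map from a $\Q$-vector space.
\end{remark}

\section{Torsion and the topological filtration}\label{sec:torsion}

In this section $G$ is finite and $n\geq1$. By Theorem \ref{rigidity}(1),
$$K_{2n}(\Qb;\Q/\Z)\cong\pi_{2n}\ku\otimes\Q/\Z .$$
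The group $K_{2n}\Qb$ is torsion by Borel's theorem, so the Bockstein identifies this group with the torsion subgroup $\Q/\Z(n)$ of $K_{2n-1}\Qb$. Multiplication by $\beta$ is an isomorphism $\Q/\Z(n)\to\Q/\Z(n+1)$. The Galois group acts on $\beta$ through the cyclotomic character $\chi$, and hence on $\Q/\Z(n)$ through $\chi^n$. By the Wedderburn decomposition, the maps $V_*$ give an isomorphism
$$K_{2n}(\Qb G;\Q/\Z)\cong\Hom(R(G),\Q/\Z(n)).$$

\begin{proof}[Proof of Theorem \ref{torsion}]
The torsion elements of $K_{2n-1}\Zb G$ are the Bocksteins of the elements of $K_{2n}(\Zb G;\Q/\Z)$. So the image of $e$ is the image of
$$K_{2n}(\Zb G;\Q/\Z)\longrightarrow K_{2n}(\Qb G;\Q/\Z).$$
By Theorem \ref{finite}, the map $\Wh(\Zb;G)\to\Wh(\Qb;G)$ is zero with $\Q/\Z$-coefficients. The image of $e$ is thus contained in the image of the assembly map for $\Qb$. The reverse inclusion holds because $BG\otimes\K\Zb\to BG\otimes\K\Qb$ is an equivalence with $\Q/\Z$-coefficients, by Lemma \ref{basic}(1).

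For a representation $V$, the composite $V_*\circ\alpha\colon BG\otimes\K\Qb\to\K\Qb$ is the $\K\Qb$-linear extension of $BG\to BGL(V)\to\Omega^\infty\K\Qb$. After base change to $\ku$ it becomes the Kronecker pairing with the flat bundle of $V$. So the image of $e$ equals the image of the map
$$\kappa\colon ku_{2n}(BG;\Q/\Z)\longrightarrow\Hom(R(G),\Q/\Z(n))$$
given by pairing with flat bundles.

Let $Y$ be the $2n$-skeleton of a model for $BG$ with finitely many cells in each dimension. The map $ku_{2n}(Y;\Q/\Z)\to ku_{2n}(BG;\Q/\Z)$ is onto, because $\ku$ is connective. Moreover,
$$ku_{2n}(Y;\Q/\Z)\xrightarrow{\ \cong\ }KU_{2n}(Y;\Q/\Z)\xrightarrow{\ \cong\ }\Hom(KU^0(Y),\Q/\Z(n)).$$
The first map is bijective because $\dim Y\leq2n$ and the cofiber of $\ku\to\mathbf{KU}$ has $\Q/\Z$-homotopy only in degrees $\leq-2$. The second is the Kronecker pairing. It is part of a map of homology theories on finite complexes that is an isomorphism on a point, so it is bijective.

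The image of $\kappa$ therefore consists of the homomorphisms that factor through $R(G)\to KU^0(Y)$. As $\Q/\Z$ is injective, these are the homomorphisms that vanish on $F^{n+1}R(G)$. The last assertion follows because homomorphisms to $\Q/\Z$ separate the elements of $R(G)/F^{n+1}R(G)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{integral}]
The Galois group acts on $\Hom(R(G),\Q/\Z(n))$ by $(\sigma\phi)(V)=\sigma\phi(\sigma^{-1}V)$. If $x$ comes from $K_{2n-1}\Z G$, then $e(x)$ is invariant.

(1) Write $F^i=F^iR(G)$. We have $R(G)/F^{n+1}=\Z\oplus F^1/F^{n+1}$. On the first summand, $e(x)$ takes one of $w_n$ invariant values. By the Atiyah-Hirzebruch spectral sequence, $F^i/F^{i+1}$ is a subquotient of $H^{2i}(G;\Z)$. Now apply Theorem \ref{torsion}.

(2) We subtract from $x$ its augmentation and pass to primary components. So we may assume that $e(x)$ vanishes on the trivial representation, and that $x$ has $p$-power order with $p>n$ or $p=n=2$. Localize everything at $p$. The Bockstein identifies $\widetilde{ku}_{2i}(BG;\Q/\Z)$ with $\widetilde{ku}_{2i-1}(BG)$, and we regard $\kappa$ as defined on the latter group. It commutes with $\beta$, and on classes from $\pi^s_{2i-1}(BG)$ it agrees with $e$. By the proof of Theorem \ref{torsion}, we have $e(x)=\kappa(y)$ for some $y\in\widetilde{ku}_{2n-1}(BG)$.

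The Hurewicz map $\pi^s_{2i-1}(BG)\to H_{2i-1}(G;\Z)$ is onto for $i\leq n$. For $i\leq2$ this holds because the homology classes are represented by closed oriented manifolds of dimension $1$ or $3$, which are parallelizable. For $p>n$ it follows from the Atiyah-Hirzebruch spectral sequence, since the $p$-local stable stems vanish in degrees $0<k<2p-3$. Using the exact sequences $\widetilde{ku}_{k-2}\xrightarrow{\beta}\widetilde{ku}_k\to\widetilde H_k$, we can therefore write
$$y=\sum_{i=1}^n\beta^{n-i}s_i\qquad\text{with }s_i\in\pi^s_{2i-1}(BG).$$
Put $\phi_i=\beta^{n-i}e(s_i)$. Then $\sigma\phi_i=\chi(\sigma)^{n-i}\phi_i$, and the element
$$\phi=e(x)-e(s_n)=\sum_{i<n}\phi_i$$
is Galois invariant.

If $p>n$, choose $\sigma$ such that $\chi(\sigma)$ is a primitive root modulo $p$. The operator $\prod_{i<n}(\sigma-\chi(\sigma)^{n-i})$ kills $\phi$. It also acts on $\phi$ by the scalar $\prod_{i<n}(1-\chi(\sigma)^{n-i})$, which is a $p$-adic unit. So $e(x)=e(s_n)$, as required.

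If $p=n=2$, invariance under complex conjugation gives $2\phi_1=0$. The map $e$ is injective on $\pi_1^s(BG)=G^{\mathrm{ab}}$, since linear characters separate its elements. Hence $2s_1=0$, and $s_1$ extends over the Moore spectrum $\Sigma\mathbb S/2$. The class $\beta\in\pi_2(\ku/2)$ is the image of a class $v_1\in\pi_2(\mathbb S/2)$. So $\beta s_1$ comes from $\pi_3^s(BG)$, and hence so does $y$.
\end{proof}

\begin{example}
Let $G=(\Z/p)^d$ with $p$ odd. The ideal $F^{n+1}R(G)$ contains the $(n+1)$-st power of the augmentation ideal. So the torsion of $K_{2n-1}\Z G$ has an image in $K_{2n-1}\Qb G$ that is generated by $\binom{n+d}{n}$ elements. For fixed $n$ this is a polynomial in $d$. The maximal order of $\Q G$ has $(p^d-1)/(p-1)$ factors $\Z[\zeta_p]$. Each contributes an independent class of order $p$, namely the Bockstein of the $n$-th power of its mod $p$ Bott element. Thus most of the torsion that the maximal order contributes to $K_{2n-1}\Qb G$ does not come from the group ring.
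\end{example}

\section{Comparison to topological $K$-theory}\label{sec:top}

Theorem \ref{finite} also limits what the reduced group $C^*$-algebra can detect. The classes in $K_*(C_r^*G)$ built from representations of finite subgroups are not reached from $\Z G$, unless they already come from $BG$.

\begin{corollary}
Let $G$ satisfy the Farrell-Jones conjecture, and let $n\geq0$. The image of $K_n\Zb G\to K_n^{\mathrm{top}}(C^*_rG)$ is contained in the image of the assembly map
$$ku_n(BG)\longrightarrow KU_n(BG)\longrightarrow K_n^{\mathrm{top}}(C^*_rG).$$
In particular, every invertible matrix over $\Z G$ can be joined to an element of $G$ by a path in the stable general linear group of $C_r^*G$.
\end{corollary}

\begin{proof}
Let $\mathbf k$ be the connective cover of the functor on $\Orb$ given by the topological $K$-theory of the reduced $C^*$-category \cite{DL98, Joa03}. It receives the usual comparison map from the connective cover of $\K\C$. Let $\mathbf V(X)$ be the cofiber of $X\otimes\ku\to\mathbf k(X)$. On $\Orb_\Fin$ the functor $\K\Qb$ is connective, so there we obtain maps $\Wh(\Zb)\to\Wh(\Qb)\to\mathbf V$. Their composite factors through $\Wh(\Zb)_\Q$ by Theorem \ref{finite}.

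For finite $H$, the homotopy groups of $\mathbf V(H)$ are finitely generated. The same is then true of $Y\otimes_{\OrG}\mathbf V$, for every subcomplex $Y\subset E\Fin$ with finitely many equivariant cells. A map from a $\Q$-vector space to a finitely generated abelian group is zero. Passing to the colimit over $Y$, we see that $\Wh(\Zb)_\Fin(G)\to\mathbf V_\Fin(G)$ is zero on homotopy groups. So the image of $\pi_n\K\Zb_\Fin(G)$ in $\pi_n\mathbf k_\Fin(G)$ comes from $ku_n(BG)$.

By Theorem \ref{bartels}, the groups $K_n\Zb G$ and $\pi_n\K\Zb_\Fin(G)$ have the same image in $K_n\Qb G$. This proves the first statement. The second is the case $n=1$, where $ku_1(BG)=G^{\mathrm{ab}}$.
\end{proof}

\appendix

\section{Maps between towers of even modules}\label{app}

Call a $\ku^\wedge_p$-module \emph{even} if its odd homotopy groups vanish. In this appendix, $\Hom$ and $\Ext$ are taken in graded $\Z_p[\beta]$-modules, and $[-,-]$ denotes homotopy classes of module maps.

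\begin{lemma}\label{towers}
Let $(\bT_m)$ and $(\bP_n)$ be towers of even $\ku^\wedge_p$-modules, and assume that the maps $\pi_*\bP_{n+1}\to\pi_*\bP_n$ are onto. Then every element of
$$\lim_n\colim_m\Hom(\pi_*\bT_m,\pi_*\bP_n)$$
is induced by a map of towers $(\bT_{m_n})_n\to(\bP_n)_n$, for some sequence $m_1<m_2<\cdots$.
\end{lemma}

\begin{proof}
The graded ring $\Z_p[\beta]$ has global dimension two. For even modules $\bM$ and $\bN$, the universal coefficient spectral sequence \cite[Theorem IV.4.1]{EKMM97} thus has three lines, and its differential $d_2$ vanishes for parity reasons. It gives a natural short exact sequence
$$0\to\Ext^2(\pi_*\bM,\pi_{*+2}\bN)\to[\bM,\bN]\to\Hom(\pi_*\bM,\pi_*\bN)\to0 .$$
Take $\bM=\bT_m$ and $\bN=\bP_n$, and pass to the colimit over $m$. This gives a short exact sequence of towers indexed by $n$. Since $\Ext^3=0$, the functor $\Ext^2(\pi_*\bT_m,-)$ preserves surjections. So the left-hand tower has surjective transition maps, and its $\lim^1$ vanishes. The given element therefore lifts to a compatible family of classes $c_n\in\colim_m[\bT_m,\bP_n]$.

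Choose representatives $\bT_{m_n}\to\bP_n$ inductively. By taking $m_{n+1}$ large enough, we can arrange that the two composites $\bT_{m_{n+1}}\to\bP_n$ are homotopic. A sequence of maps together with such homotopies defines a map of towers.
\end{proof}

\end{document}
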